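# Quantum curve of the $q$-oscillator model on an arbitrary lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $q$-oscillator model can be placed on any lattice formed by closed straight lines on a torus. An eigenvalue of its layer transfer matrix defines an element of the Weyl algebra $\mathbf{uv}=q^2\mathbf{vu}$, the quantum curve. We prove that the quantum curves are exactly the right divisors of slope-ordered products of binomials, and we determine which divisors occur for given parameters and charges. The result holds for any number of directions and for all nonzero vertex parameters, provided $q$ is not a root of unity. It yields a Baxter equation for every direction of the lattice.

## Introduction

The $q$-oscillator model of Bazhanov and Sergeev [1] is an integrable quantum system in $2+1$ dimensions. For the square lattice, Sergeev [2] collected the eigenvalues of its integrals of motion into one noncommutative polynomial $J$, the quantum curve. He found that, for sufficiently inhomogeneous parameters, the two Baxter equations defined by $J$ have polynomial solutions. This is a necessary condition on an eigenvalue, for one geometry.

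The square lattice is also a spin chain, and much is now known about chains. Frenkel and Hernandez [3] proved polynomiality of Baxter functions in general. Converse statements were proved for rational chains in [4, 5], and for generic trigonometric chains in the vector representation in [6]. Other lattices are less understood. Sergeev conjectured spectral equations for a lattice of two spirals [7] and for a part of the states on the kagome lattice [8]. Inoue, Kuniba, Terashima and Yagi proved commutativity of transfer matrices on a large class of graphs [9] and found functional relations at roots of unity [10]. Here we describe the whole spectrum on a general lattice. We first set up the model and state the result.

Take $r$ closed straight lines on $\mathbb R^2/\mathbb Z^2$, not all parallel and without triple points. Orient them so that their primitive directions $\gamma_\alpha\in\mathbb Z^2$ lie in an open half-plane. With $\langle(n,m),(n',m')\rangle=nm'-mn'$, number them so that $b_{\alpha\beta}=\langle\gamma_\alpha,\gamma_\beta\rangle\ge0$ for $\alpha<\beta$. These two lines then meet in $b_{\alpha\beta}$ vertices. Put $b_\alpha=\sum_{\beta<\alpha}b_{\beta\alpha}$. The total number of vertices is $\Delta=\sum_\alpha b_\alpha$.

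Each vertex $\nu$ carries nonzero numbers $\lambda_\nu,\mu_\nu$ and a Fock space, with
$$\mathbf h|h\rangle=h|h\rangle,\qquad \mathbf y|h\rangle=|h+1\rangle,\qquad \mathbf x|h\rangle=(1-q^{2h})|h-1\rangle .$$
A *configuration* is a set of edges with equally many incoming and outgoing edges at each vertex. A vertex of the lines $\alpha<\beta$ has the following weights, which form the matrix $L_{\alpha\beta}$ of [2]:
$$\begin{array}{c|c|c|c|c|c}\text{empty}&\text{along }\alpha&\text{along }\beta&\text{turn }\beta\to\alpha&\text{turn }\alpha\to\beta&\text{four edges}\\\hline 1&\lambda q^{\mathbf h}&\mu q^{\mathbf h}&\mathbf y&-q^{-1}\lambda\mu\,\mathbf x&-q^{-1}\lambda\mu\end{array}\tag{1}$$
Let $\mathbf t_\delta$ be the total weight of the configurations of homology class $\delta=(n,m)$. These operators commute, and $\mathbf T(u,v)=\sum u^nv^m\mathbf t_{n,m}$ is the layer transfer matrix.

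Assign $\lambda_\nu$ to the line $\alpha$ and $\mu_\nu$ to the line $\beta$, and let $z_\alpha$ be the product of all parameters assigned to $\alpha$. The charges
$$a_\alpha=\sum_{\beta>\alpha}\ \sum_{\nu\in\alpha\cap\beta}\mathbf h_\nu-\sum_{\beta<\alpha}\ \sum_{\nu\in\alpha\cap\beta}\mathbf h_\nu\tag{2}$$
are conserved, since a turn onto $\alpha$ raises $a_\alpha$ by one and a turn off $\alpha$ lowers it. Fix $a\in\mathbb Z^r$ with $\sum a_\alpha=0$, and let $\mathcal F_a$ be the corresponding sector. Its dimension $K(a)$ is the number of nonnegative integer solutions of (2), a Kostant partition function.

Let $\mathcal W$ be the algebra with basis $e^\delta$, $\delta\in\mathbb Z^2$, and product
$$e^\delta e^{\delta'}=q^{\langle\delta,\delta'\rangle}e^{\delta+\delta'}.\tag{3}$$
Put $\mathbf u=e^{(1,0)}$, $\mathbf v=e^{(0,1)}$ and $\tau=q^2$. A *monomial* is a nonzero multiple of some $e^\delta$. Following [2], define
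$$\mathbf J=\sum_{n,m}(-1)^{nm+n+m}\,\mathbf t_{n,m}\,e^{(n,m)}.\tag{4}$$
The value $J\in\mathcal W$ of $\mathbf J$ on a joint eigenvector is its *quantum curve*.

Put $X_\alpha=e^{\gamma_\alpha}$ and $Y_\alpha=e^{\eta_\alpha}$, where $\langle\gamma_\alpha,\eta_\alpha\rangle=1$ and $\eta_\alpha$ depends only on $\gamma_\alpha$. Then $X_\alpha Y_\alpha=\tau Y_\alpha X_\alpha$. The $\gamma$-*degree* of $e^\delta$ is $\langle\gamma,\delta\rangle$. Each line has two exponents,
$$\omega^0_\alpha=z_\alpha^{-1}q^{2b_\alpha-a_\alpha},\qquad \omega^\infty_\alpha=z_\alpha^{-1}q^{a_\alpha}.$$
We consider three conditions on an element $J\in\mathcal W$.

**(I) Boundary.** The Newton polygon of $J$ is $Z=\sum_\alpha[0,\gamma_\alpha]$, and the constant term is $1$. For each direction $\gamma$ of the lattice, the parts of $J$ of lowest and highest $\gamma$-degree are, up to monomial factors on the left,
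$$\prod_{\gamma_\alpha=\gamma}(1-X_\alpha/\omega^0_\alpha)\qquad\text{and}\qquad\prod_{\gamma_\alpha=\gamma}(1-X_\alpha/\omega^\infty_\alpha).\tag{5}$$

**(II) Inversion relation.** There are $B\in\mathcal W$ and polynomials $p_\alpha$ with $p_\alpha(0)=1$ such that
$$B\,J=\Pi,\qquad \Pi=p_r(X_r)\cdots p_2(X_2)\,p_1(X_1).\tag{6}$$
We call such a $\Pi$ an *ordered product*.

The third condition concerns resonances. Put two lines in one *class* if they are parallel and $\omega^\infty_\alpha/\omega^\infty_\beta\in\tau^{\mathbb Z}$. For a class $\sigma$ of $N_\sigma$ lines, choose $w_\sigma$ and integers $l_\alpha,d_\alpha$ with
$$\omega^0_\alpha=w_\sigma\tau^{l_\alpha},\qquad\omega^\infty_\alpha=w_\sigma\tau^{d_\alpha},\qquad d_\alpha-l_\alpha=a_\alpha-b_\alpha .\tag{7}$$
The pair $(l_\alpha,d_\alpha)$ is the *window* of $\alpha$; we allow $d_\alpha<l_\alpha$. Consider the module
$$\mathcal W/\mathcal W(X_\sigma-w_\sigma)^{N_\sigma}=\bigoplus_kY_\sigma^kR_\sigma,\qquad R_\sigma=\mathbb C[X_\sigma]/(X_\sigma-w_\sigma)^{N_\sigma}.$$
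For $N_\sigma=1$ it consists of Laurent polynomials, with $X_\sigma Q(Y)=w_\sigma Q(\tau Y)$. Larger $N_\sigma$ adds powers of $\log Y$. Let $P_\sigma$ be the right part of $\Pi$ formed by the directions strictly preceding $\gamma_\sigma$. The *Baxter equation* of the class $\sigma$ is
$$J\Psi=0,\qquad\Psi\in\prod_{k\ge i}Y_\sigma^kR_\sigma,\qquad Q=P_\sigma\Psi\ \text{ has no terms of degree}>j.\tag{8}$$
Let $n_\sigma(i,j)$ be the dimension of its space of solutions. We shall see that it does not depend on $\Pi$.

**(III) Baxter equations.** For all $\sigma,i,j$,
$$n_\sigma(i,j)\ \ge\ \#\{\alpha\in\sigma:\ l_\alpha\ge i,\ d_\alpha\le j\}.\tag{9}$$

**Theorem.** *Let $q\neq0$ not be a root of unity. For any lattice, any nonzero $\lambda_\nu,\mu_\nu$ and any $a$, an element $J\in\mathcal W$ is the quantum curve of an eigenvector in $\mathcal F_a$ if and only if it satisfies* (I), (II) *and* (III). *Moreover:*

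1. *If $l_\alpha$ is constant on each class, then* (III) *follows from* (I) *and* (II). *This covers nonresonant parameters, and homogeneous lattices with equal charges on parallel lines.*
2. *For generic $q$ and $z$ the joint spectrum is simple, so* (I) *and* (II) *have exactly $K(a)$ solutions.*
3. *Up to a monomial factor on the left, every right divisor of an ordered product is either a polynomial in one $X_\alpha$ or a quantum curve for suitable lines, parameters and charges.*

The commutative case shows what (6) means. At $q=1$ a divisor of $\Pi$ is a product of binomials, which is the curve of the Fock vacuum. Near $q=1$ the eigenstates are labelled by placing bosons at the nodes of this reducible curve. The Theorem identifies them with the new factorizations created by noncommutativity.

Section 1 establishes commutativity, condition (I) and generic simplicity. Section 2 derives (II). Section 3 describes all solutions of (II) by a triangular linear problem. Section 4 counts them and finishes the proof. Examples are in Section 5.

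## 1. Quantum model

A change of basis from $SL_2(\mathbb Z)$ preserves (3) and the sign $(-1)^{nm+n+m}=(-1)^{\gcd(n,m)}$. In Sections 1–4 we therefore assume that every $\gamma_\alpha$ has positive second coordinate, called its *height*. Then all edges go upward. To vary $z$, we vary one parameter on each line.

Resolve the fourfold vertices of a configuration without crossings. This gives disjoint simple loops of one primitive class, and there are $\gcd(n,m)$ of them. Changing the resolution at one vertex changes the number of loops by one. Hence we have the following *sign rule*: in (4) we may let paths go straight through fourfold vertices, give these vertices the weight $+q^{-1}\lambda\mu$, and give each loop the factor $-1$.

### 1.1. Commutativity

The argument is that of [2, 9]. Let $\widetilde L$ be the matrix (1) for an extra oscillator $\mathbf h_0$, with $q$ replaced by $-q$ and $\lambda=\mu=1$. We use the tetrahedron equation of [1, 2, 9],
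$$\widetilde L_{\alpha\alpha'}\widetilde L_{\beta\beta'}L_{\alpha\beta}L_{\alpha'\beta'}=L_{\alpha'\beta'}L_{\alpha\beta}\widetilde L_{\beta\beta'}\widetilde L_{\alpha\alpha'}.\tag{10}$$
A horizontal circle meets the lattice in $H$ points, where $H$ is the sum of the heights. Number them from left to right, starting at a vertical cut, and put
$$\mathbb M=\operatorname{Tr}_0\big(s^{\mathbf h_0}\widetilde L_{HH'}\cdots\widetilde L_{11'}\big),\qquad s=u'/u .$$
Move the circle once around the torus. By (10), $\mathbb M$ exchanges the two layers at each vertex. A point crossing the cut acquires the factor $(u^ku'^{k'})^{\pm1}$, where $k,k'$ are its occupation numbers in the two layers. This factor is intertwined because $s^{\mathbf h_0}u^ku'^{k'}$ commutes with $\widetilde L$. The factors $v,v'$ commute with $\mathbb M$, since $\mathbb M$ conserves the occupation number of each layer.

The constant term of $\mathbb M$ in $s$ is the vacuum expectation of the product. In it, the first factor that changes the state must create a boson. So this term is lexicographically triangular, with powers of $q$ on the diagonal. Thus $\mathbb M$ is invertible as a series in $s$, and taking traces gives $[\mathbf T(u,v),\mathbf T(u',v')]=0$.

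Consequently the joint spectrum on $\mathcal F_a$ depends continuously on the parameters.

### 1.2. Boundary of the Newton polygon

Fix $\gamma=\gamma_\alpha$, and call a line earlier or later according to its direction. Put $b'_\alpha=\sum_{\beta>\alpha}b_{\alpha\beta}$. The $\gamma$-degree of a configuration is its intersection number with any closed line parallel to $\gamma$. Edges of earlier lines count negatively, and edges of later lines positively. So the degree lies in $[-b_\alpha,b'_\alpha]$. These bounds, for all directions, define $Z$.

The lower bound is attained exactly when all earlier lines are full and all later lines are empty. Each line of direction $\gamma$ is then full or empty. By the sign rule, filling the line $\alpha$ multiplies the weight by $-z_\alpha q^{a_\alpha-b_\alpha}$. Here $e^{\delta+\gamma}=q^{-b_\alpha}e^\delta X_\alpha$, so we obtain the first product in (5).

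At the upper bound the factor is $-z_\alpha q^{-a_\alpha-b'_\alpha}$, and $e^{\delta+\gamma}=q^{b'_\alpha}e^\delta X_\alpha$. This gives the second product. Since $\mathbf t_0=1$, *every quantum curve satisfies* (I).

### 1.3. Free boson limit

We show that *the joint spectrum on $\mathcal F_a$ is simple for $(q,z)$ outside a proper algebraic subset*. The condition is Zariski open, so one point suffices.

For nonparallel $\alpha<\beta$, the equations $z_\alpha p^{\gamma_\alpha}=z_\beta p^{\gamma_\beta}=1$ have $b_{\alpha\beta}$ solutions $p\in(\mathbb C^*)^2$, the nodes. For generic $z$, the number $C_p=\prod_{\kappa\ne\alpha,\beta}(1-z_\kappa p^{\gamma_\kappa})$ is nonzero at every node. Let $\mathbf J(p)$ be (4) with $e^\delta$ replaced by $p^\delta$.

Put $\varepsilon=1-q^2$, let $q\to1$, and identify each Fock space with $\mathbb C[s_\nu]$. After conjugation by a power of $\varepsilon^{\sum\mathbf h_\nu}$,
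$$\mathbf y_\nu=\varepsilon^{1/2}s_\nu,\qquad\mathbf x_\nu=\varepsilon^{1/2}(\partial_\nu+O(\varepsilon)).$$
Each line contains an even number of turning vertices. To order $\varepsilon$, a configuration therefore has no turns, or has two turns on one pair of lines.

The term of order zero in $\mathbf J(p)$ vanishes. Each term of order $\varepsilon$ belongs to one pair of lines, and summation over the other lines gives $\prod(1-z_\kappa p^{\gamma_\kappa})$. So only the pair $\alpha,\beta$ survives. Its configurations without turns give $\varepsilon C_p\sum_{\nu\in\alpha\cap\beta}(\mathbf h_\nu+\frac12)$. Altogether,
$$\frac{\mathbf J(p)}{\varepsilon C_p}\ \longrightarrow\ \frac{b_{\alpha\beta}}2+\sum_{\nu,\nu'\in\alpha\cap\beta}g(\nu,\nu')\,s_{\nu'}\partial_\nu .\tag{11}$$
Here $g(\nu,\nu)=1$. For $\nu\ne\nu'$, take the loop going from $\nu$ to $\nu'$ along $\beta$ and back along $\alpha$. Then $g(\nu,\nu')$ is $p^{\text{class of the loop}}$ times the $\mu$'s on the arc $[\nu,\nu')$ and the $\lambda$'s on the arc $(\nu',\nu]$.

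At the node, the whole lines $\alpha$ and $\beta$ have weight $1$. Concatenating arcs therefore gives $g(\nu,\nu')g(\nu',\nu'')=g(\nu,\nu'')$, so $g(\nu,\nu')=\chi_{\nu'}/\chi_\nu$ for some numbers $\chi_\nu$.

The classes of the loops identify $\alpha\cap\beta$ with the group $\mathbb Z^2/(\mathbb Z\gamma_\alpha+\mathbb Z\gamma_\beta)$. The different nodes multiply $\chi$ by the different characters of this group. Hence the sums in (11) are $b_{\alpha\beta}$ times the number operators of all Fourier modes on $\alpha\cap\beta$. Over all pairs of lines they have simple joint spectrum. This persists for small $\varepsilon\neq0$.

## 2. Inversion relation

### 2.1. Matrix of the linear problem

We use Sergeev's extension of the algebra of observables [2]. Attach to each vertex symbols $e_\nu^p$, $p\in(\frac12\mathbb Z)^2$, multiplied as in (3), with $q^{1/4}$ fixed. Symbols at different vertices commute. Put
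$$\begin{pmatrix}\mathsf a&\mathsf b\\\mathsf c&\mathsf d\end{pmatrix}=\begin{pmatrix}\lambda q^{\mathbf h}e_\nu^{(1,0)}&\mathbf y\,e_\nu^{(1/2,1/2)}\\-q^{-1}\lambda\mu\,\mathbf x\,e_\nu^{(1/2,1/2)}&\mu q^{\mathbf h}e_\nu^{(0,1)}\end{pmatrix}.$$
Direct multiplication gives
$$\begin{gathered}\mathsf{ac}=\mathsf{ca},\qquad\mathsf{bd}=\mathsf{db},\qquad\mathsf{ad}-\mathsf{cb}=\mathsf{da}-\mathsf{bc}=q^{-1}\lambda\mu\,e_\nu^{(1,1)},\\ \mathsf{ab}=\tau\,\mathsf{ba},\qquad\mathsf{cd}=\tau\,\mathsf{dc}.\end{gathered}\tag{12}$$
Assemble these blocks into a matrix $\mathsf A$ indexed by edges. The rows of a block are its outgoing edges and the columns are its incoming edges. By (12), $\mathsf A$ is a Manin matrix: entries in one column commute, and $[\mathsf A_{ij},\mathsf A_{kl}]=[\mathsf A_{kj},\mathsf A_{il}]$.

The MacMahon theorem for such matrices [11, 12] reads as follows. For nonnegative integer labels $C=(C_i)$, let $G(C)$ be the coefficient of $\prod\xi_i^{C_i}$ in $\prod_i(\sum_j\mathsf A_{ij}\xi_j)^{C_i}$, where the $\xi_i$ are central variables. Then, as a series graded by the number of factors $\mathsf A_{ij}$,
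$$\sum_CG(C)=\Big(\sum_S(-1)^{|S|}\det\mathsf A_S\Big)^{-1}.\tag{13}$$
Here $\det\mathsf A_S$ are the column-ordered principal minors. Huynh and Lê [13] applied this theorem to similar blocks in knot theory.

Only labellings that are cycles contribute to either side. The term of a cycle $C$ contains the factor $\prod_\nu e_\nu^{p_\nu(C)}$, where $p_\nu(C)$ consists of the mean label of the two $\alpha$-edges and the mean label of the two $\beta$-edges at $\nu$. We claim that
$$\sum_\nu\langle p_\nu(C),p_\nu(C')\rangle=\langle[C],[C']\rangle.\tag{14}$$
Translate $C'$ by a small generic vector. There are then two crossings near each vertex. Average their contributions over this translation and the opposite one. The result differs from $\langle p_\nu(C),p_\nu(C')\rangle$ by $\pm\frac14(j_\alpha j'_\beta-j_\beta j'_\alpha)$, where $j,j'$ are the jumps of the labels along the two lines. This vanishes because $j_\beta=-j_\alpha$ and $j'_\beta=-j'_\alpha$.

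By (14), the substitution $\prod_\nu e_\nu^{p_\nu(C)}\mapsto e^{[C]}$ is well defined and multiplicative. By the sign rule, it sends the bracket in (13) to $\mathbf J$. Only finitely many nonnegative cycles have a given height, so (13) expresses $\mathbf J^{-1}$ as a series in $\mathbf v$.

### 2.2. Summation of the inverse

Let $m,n$ be the outgoing labels at a vertex. By (12), its factor in $G(C)$ is
$$\sum_{s-t=j_\alpha}\binom ms_{\!\tau}\binom nt_{\!\tau}\ \mathsf b^s\,\mathsf a^{m-s}\,\mathsf d^{n-t}\,\mathsf c^t.\tag{15}$$
Take the matrix element from $|h\rangle$ to $|h'\rangle$. Then $j_\alpha=h'-h$ and $t\le h$, so $s,t$ range over a finite set independent of $m,n$. The Gaussian binomials are polynomials in $\tau^m$ and $\tau^n$, and they vanish when $s>m$ or $t>n$. The only quadratic power of $q$ comes from $\mathsf a^{m-s}\mathsf d^{n-t}$. For all $m,n\ge0$, the matrix element therefore has the form
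$$q^{mn}\lambda^m\mu^n\,f(q^{m/2},q^{n/2})\,e_\nu^{p_\nu(C)},$$
where $f$ is a Laurent polynomial.

Now fix two basis states of $\mathcal F_a$. They determine all jumps of the labels. The contributing cycles are $C_0+\sum_\alpha k_\alpha\cdot(\text{line }\alpha)$ with all $k_\alpha\ge0$, where the least label of $C_0$ on each line is zero. The quadratic part of the exponent of $q$ is $\sum_{\alpha<\beta}b_{\alpha\beta}k_\alpha k_\beta$, and
$$q^{\sum_{\alpha<\beta}b_{\alpha\beta}k_\alpha k_\beta}\,e^{\sum k_\alpha\gamma_\alpha}=X_1^{k_1}\cdots X_r^{k_r}.$$
The sums over $k_\alpha$ are thus geometric series. Every matrix element of $\mathbf J^{-1}$ on $\mathcal F_a$ is a finite linear combination of terms
$$\frac1{1-z_1q^{i_1}X_1}\ \frac1{1-z_2q^{i_2}X_2}\cdots\frac1{1-z_rq^{i_r}X_r}\ e^\delta,\qquad i_\alpha\in\tfrac12\mathbb Z.\tag{16}$$
The exponents $i_\alpha$ are bounded independently of the parameters.

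Multiply on the left by $p_1(X_1)=\prod_i(1-z_1q^iX_1)$, where $i$ runs over a sufficiently large finite subset of $\frac12\mathbb Z$. The first denominator cancels. Moving the remaining powers of $X_1$ to the right shifts the other $i_\alpha$ by bounded amounts. Continue with $X_2,\dots,X_r$. We obtain $\Pi=\mathbf B\,\mathbf J$ with $\mathbf B\in\operatorname{End}\mathcal F_a\otimes\mathcal W$.

Apply this identity to an eigenvector and take a nonzero component. It follows that *every quantum curve satisfies* (II), *with a $\Pi$ that depends polynomially on $z$*.

## 3. Quantum curve

We now study the module $\mathcal W/\mathcal WJ$ for an arbitrary solution of (6). Oscillators play no role in this section.

### 3.1. Triangular linear problem

Consider an ordered set of *blocks* $\sigma$, with weakly increasing directions $\gamma_\sigma$ and matrices $U_\sigma\in GL(N_\sigma)$. We use $X_\sigma,Y_\sigma,b_{\rho\sigma}$ as for lines, and put $\Delta=\sum_{\rho<\sigma}N_\rho N_\sigma b_{\rho\sigma}$. Let $M$ be the left $\mathcal W$-module generated by columns $\psi_\sigma$ of length $N_\sigma$, with relations
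$$(X_\rho-U_\rho)\psi_\rho=\sum_{\sigma>\rho}\Xi_{\rho\sigma}(Y_\sigma)\psi_\sigma .\tag{17}$$
Here $\Xi_{\rho\sigma}$ is a matrix polynomial of degree less than $b_{\rho\sigma}$, so it is zero for parallel blocks. This is a version of the Birkhoff–Guenther normal form of $q$-difference systems [14]. Choose a vector
$$\phi=\sum_\sigma\Phi_\sigma(Y_\sigma)\psi_\sigma,$$
where $\Phi_\sigma$ is a row of Laurent polynomials. We call $(U,\Xi,\Phi)$ a *datum*.

The relations are triangular, and their diagonal blocks are not zero divisors. So $M$ has a chain of submodules with successive quotients
$$G_\sigma=\bigoplus_jY_\sigma^jV_\sigma,\qquad V_\sigma=\mathbb C^{N_\sigma},\qquad X_\sigma\text{ acts on }Y_\sigma^jV_\sigma\text{ as }\tau^jU_\sigma.$$
Let $G^0_\sigma$ and $G^\infty_\sigma$ be the completions consisting of Laurent series in $Y_\sigma$ and in $Y_\sigma^{-1}$.

A datum is *separated* if $\tau$ is not a root of unity and, for parallel $\rho,\sigma$, the matrices $U_\rho$ and $\tau^jU_\sigma$ have no common eigenvalue unless $\rho=\sigma$ and $j=0$. For $\rho\ne\sigma$, the operator $X_\rho-U_\rho$ has the following property on columns with entries in $G_\sigma$.

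$(\star)$ *If the blocks are not parallel, it is injective, the terms of degrees $0,\dots,|b_{\rho\sigma}|-1$ complement its image, and it is bijective on both completions. If they are parallel and the datum is separated, it is bijective in each degree.*

In the first case the operator is a sum of two bijective homogeneous operators whose degrees differ by $|b_{\rho\sigma}|$. Division with remainder and geometric series give the claims. The second case follows from the definition.

### 3.2. Expansions and flags

Define homomorphisms $\pi^0_\sigma:M\to G^0_\sigma$ and $\pi^\infty_\sigma:M\to G^\infty_\sigma$ as follows. They send $\psi_\sigma$ to the basis of $V_\sigma$. They kill $\psi_\rho$ if $\rho>\sigma$, or if $\rho\neq\sigma$ is parallel to $\sigma$. The remaining values are determined by (17) and $(\star)$. Write
$$\pi^0_\sigma(\phi)=\sum_jY^j_\sigma\Phi^0_{\sigma,j},\qquad\pi^\infty_\sigma(\phi)=\sum_jY^j_\sigma\Phi^\infty_{\sigma,j}.$$
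The coefficients are polynomials in $q^{\pm1},U^{\pm1},\Xi,\Phi$.

Let $F_j\subset V_\sigma$ be the smallest $U_\sigma$-stable subspace containing all $\Phi^0_{\sigma,i}$ with $i\le j$. Define $F'_j$ in the same way from the $\Phi^\infty_{\sigma,i}$ with $i\ge j$. The *jumps* $l'$ of $F$ are the integers $j$, taken with multiplicity $\dim F_j/F_{j-1}$. The jumps $d'$ of $F'$ have multiplicities $\dim F'_j/F'_{j+1}$.

### 3.3. Casoratian

The module $M$ is free over $\mathbb C[\mathbf u^{\pm1}]$. A basis consists of the components of $\mathbf v^k\psi_\sigma$ with $0\le k<\text{height}(\gamma_\sigma)$. Let $H$ be its rank, and put
$$D(\mathbf u)=\det(\phi,\mathbf v\phi,\dots,\mathbf v^{H-1}\phi).$$
Cramer's rule gives an element
$$J=\sum_{k=0}^HD_k(\mathbf u)\mathbf v^k,\qquad J\phi=0,\qquad D_H=D,\qquad D_0=\text{monomial}\cdot D(\tau^{-1}\mathbf u).\tag{18}$$
The last equality holds because $\mathbf v$ maps a basis to a basis. The coefficients of $J$ are again polynomials in $q^{\pm1},U^{\pm1},\Xi,\Phi$. Let $\operatorname{span}D$ be the difference between the highest and lowest exponents in $D$.

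*Let the datum be separated and $D\ne0$. Then each flag in $V_\sigma$ has $N_\sigma$ jumps. The nonhorizontal sides of the Newton polygon of $J$ carry the products* (5), *with the $\omega^0$ replaced by the eigenvalues of $\tau^jU_\sigma$ on $F_j/F_{j-1}$, and the $\omega^\infty$ by those on $F'_j/F'_{j+1}$. Moreover,*
$$\operatorname{span}D=\Delta+\sum d'-\sum l',\tag{19}$$
*where the sums run over all blocks.*

To prove this, note that $M/\mathcal W\phi$ is a torsion module over $\mathbb C[\mathbf u^{\pm1}]$. Suppose $V'=\bigcup F_j\ne V_\sigma$. Then $\pi^0_\sigma$ induces a nonzero map from $M/\mathcal W\phi$ to the series with coefficients in $V_\sigma/V'$. These series have no torsion, since $\mathbf u$ is bijective and homogeneous of nonzero degree. This is a contradiction, so $F$ has $N_\sigma$ jumps. The same holds for $F'$.

Let $e^\delta p(X_\sigma)$ be the part of $J$ of lowest $\gamma_\sigma$-degree. The equation $J\pi^0_\sigma(\phi)=0$ shows that $p(\tau^jU_\sigma)$ kills $\Phi^0_{\sigma,j}$ modulo $F_{j-1}$. This vector is cyclic in $F_j/F_{j-1}$, so the characteristic polynomial of $\tau^jU_\sigma$ on that quotient divides $p$. For different $j$ and different parallel blocks these polynomials are coprime. Hence their product divides $p$.

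These sides lie on the right boundary of the polygon. The degrees just found already account for its full height $H$. So $p$ has no further factors, and there are no further sides on the right. The highest parts and $F'$ describe the left boundary in the same way.

Denote the two families of eigenvalues by $\theta^0$ and $\theta^\infty$. Going up the right boundary multiplies the corner term by $\prod(-X/\theta^0)$, in increasing order of directions. Going up the left boundary multiplies it by $\prod(-X/\theta^\infty)$, in decreasing order. The two orders differ by the factor $\tau^\Delta$. Thus the ratio of the leading coefficients of $D_H/D_0$ at $\mathbf u=\infty$ and at $\mathbf u=0$ is
$$\tau^\Delta\prod\theta^\infty\Big/\prod\theta^0=\tau^{\Delta+\sum d'-\sum l'}.$$
By (18), this ratio is also $\tau^{\operatorname{span}D}$. Since $\tau$ is not a root of unity, (19) follows.

If $\operatorname{span}D=0$, then $\phi,\dots,\mathbf v^{H-1}\phi$ is a basis, $M\cong\mathcal W/\mathcal WJ$, and the polygon has no horizontal sides. We then normalize $J$ by $D_0=1$.

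Such a $J$ satisfies (II). Indeed, a polynomial in the first $X_\sigma$ kills the image of $\phi$ in the first quotient, a polynomial in the next kills the result in the second quotient, and so on. All roots of these polynomials can be taken among the eigenvalues of the $\tau^jU_\sigma$.

### 3.4. Divisors of ordered products

Conversely, let $J$ satisfy (II), with $\tau$ not a root of unity. Put $M=\mathcal W/\mathcal WJ$ and let $\phi$ be the class of $1$. Fix a representative in each $\tau$-orbit for each direction, and an order of these orbits.

*The pair $(M,\phi)$ comes from a separated datum in which each $U_\sigma$ has one eigenvalue $w_\sigma$, a chosen representative. The datum is unique up to $\prod GL(N_\sigma)$. Its Casoratian is a monomial, and* (18) *is a monomial multiple of $J$.*

Group the factors of $\Pi$ by direction, and apply the groups to $\phi$ one after another. The resulting vectors generate a chain of submodules ending in zero. Each successive quotient is a quotient of some $\mathcal W/\mathcal Wp(X)$. There the generalized eigenspaces of $X$ are finite dimensional, and $Y$ maps the one for $w$ onto the one for $\tau w$. So the quotient is a direct sum of modules $G_\sigma$, one for each of finitely many orbits.

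All composition factors of $G_\sigma$ are isomorphic to $\mathcal W/\mathcal W(X_\sigma-w_\sigma)$. These simple modules are not isomorphic for different $\sigma$. Hence the refined chain is unique. So is $V_\sigma\subset G_\sigma$, being a generalized eigenspace.

Choose bases of the $V_\sigma$ and lift them to $M$, beginning with the last block. By $(\star)$, applied to each later quotient in turn, exactly one lift $\psi_\rho$ satisfies a relation of the form (17). This proves existence and uniqueness of the datum.

Since $M$ is finitely generated over $\mathbb C[\mathbf u^{\pm1}]$, the ideal $\mathcal WJ$ contains an element with top coefficient $1$ in $\mathbf v$, and one with bottom coefficient $1$. So both extreme coefficients of $J$ are monomials, and $\phi,\dots,\mathbf v^{H-1}\phi$ is a basis. This gives the last claim.

Two flags always have a common adapted basis. Such a basis pairs the jumps $l'$ with the jumps $d'$. We call these pairs the *windows of $J$*. If $J$ also satisfies (I), then by Section 3.3 the blocks are the classes of lines, and the jumps are the numbers $l_\alpha$ and $d_\alpha$. Only their pairing may differ from (7).

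*Conditions* (I) *and* (II) *have at most countably many solutions.* By the end of Section 3.3, each solution divides a member of a fixed countable family of ordered products. A given $\Pi$ has finitely many such divisors. This is a case of the finite factorization property [15], and it can be seen directly.

Newton polygons add under multiplication, so write the polygon of $\Pi$ as $Z'+Z$. The pairs $([B],[J])$ with supports in $Z'$ and $Z$ and with $BJ\in\mathbb C\Pi$ form a projective variety. On it, $J$ has polygon exactly $Z$, so its constant term never vanishes. The set of $[J]$ is therefore both projective and affine, hence finite.

### 3.5. Baxter equations

*For $J$ satisfying* (I) *and* (II),
$$n_\sigma(i,j)=\operatorname{codim}(F_{i-1}+F'_{j+1})=\#\{\text{windows }(l',d')\text{ of }J\text{ in }\sigma:\ l'\ge i,\ d'\le j\}.\tag{20}$$

A series solution of $J\Psi=0$ is a homomorphism from $M$ to the module of series over $R_\sigma$. By $(\star)$, it kills $\psi_\rho$ for $\rho>\sigma$ and is determined by its value on $\psi_\sigma$. This value lies in degree zero, the generalized eigenspace for $w_\sigma$. So the solutions are $\Psi=f(\pi^0_\sigma\phi)$, where $f:V_\sigma\to R_\sigma$ is any $\mathbb C[X_\sigma]$-linear map. The order of $\Psi$ is at least $i$ exactly when $f(F_{i-1})=0$.

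The vector $P_\sigma\phi$ lies in the submodule generated by the blocks of direction $\gamma_\sigma$ or later. On this submodule $\pi^0_\sigma$ and $\pi^\infty_\sigma$ coincide and take values in $G_\sigma$. Therefore $Q=P_\sigma\Psi$ is a finite sum, equal to $P_\sigma f(\pi^\infty_\sigma\phi)$. Since $P_\sigma$ is $1$ plus terms of negative degree, $Q$ has degree at most $j$ exactly when $f(F'_{j+1})=0$.

Finally, $\dim\operatorname{Hom}(V,R_\sigma)=\dim V$ for every finite dimensional $R_\sigma$-module $V$. This proves (20).

If $l_\alpha$ is constant on a class, only one pairing is possible, and (9) holds with equality. This is part 1 of the Theorem. In particular, a line that is alone in its class has a unique solution up to scale. Its $\Psi$ has order $l_\alpha$, and its $Q$ is a Laurent polynomial of top degree $d_\alpha$.

## 4. Completeness

### 4.1. Spectral equations

Take the classes as blocks. Let $E,E'$ be $U_\sigma$-stable flags in $V_\sigma$, increasing and decreasing respectively, with jumps $l_\alpha$ and $d_\alpha$, $\alpha\in\sigma$. Impose on the datum the equations
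$$\Phi^0_{\sigma,j}\in E_j,\qquad\Phi^\infty_{\sigma,j}\in E'_j\qquad\text{for all }\sigma,j.\tag{21}$$
The datum of a solution of (I) and (II) satisfies them with $E=F$ and $E'=F'$.

Conversely, let a separated datum with $D\ne0$ satisfy (21). Then $F\subset E$ and $F'\subset E'$, so (19) and (7) give
$$0\le\operatorname{span}D\le\Delta+\sum_\alpha(d_\alpha-l_\alpha)=\sum_\alpha a_\alpha=0.\tag{22}$$
Hence *$F=E$, $F'=E'$, and $D$ is a monomial*. The datum thus defines a solution of (II), whose boundary is determined by $U,E,E'$.

The system (21) is finite. The differences $\pi^0_\sigma\phi-\Phi_\sigma$ and $\pi^\infty_\sigma\phi-\Phi_\sigma$ involve $\Phi_\rho$ only for $\rho<\sigma$. So we can successively choose large integers $k_\sigma$, independent of the datum, such that the equations with $|j|>k_\sigma$ say exactly that $\Phi_\sigma$ has no terms of these degrees.

Block $\sigma$ then has $(2k_\sigma+1)N_\sigma$ unknown coefficients of $\Phi_\sigma$ and $\sum_{\alpha\in\sigma}(2k_\sigma+l_\alpha-d_\alpha)$ equations. There are also $\Delta$ coefficients of $\Xi$. For fixed $q,U,E,E'$,
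$$\#\text{unknowns}-\#\text{equations}=\Delta+\sum_\alpha(d_\alpha-l_\alpha+1)=r.\tag{23}$$

### 4.2. Generic parameters

Suppose that every class is a single line. We prove that (I) *and* (II) *have at most $K(a)$ solutions*.

The group $(\mathbb C^*)^r$ acts on data by $\Phi_\alpha\mapsto t_\alpha\Phi_\alpha$ and $\Xi_{\beta\alpha}\mapsto t_\alpha t_\beta^{-1}\Xi_{\beta\alpha}$. If $\Phi_\alpha$ and all $\Xi_{\beta\alpha}$ vanish for some $\alpha$, then $\pi^0_\alpha(\phi)=0$, and $\phi$ does not generate $M$. Remove such data and take the quotient by the group. The result is a tower $\mathcal X$ of $r$ projective bundles. The homogeneous coordinates of step $\alpha$ are the coefficients of $\Phi_\alpha$ and of the $\Xi_{\beta\alpha}$.

Let $\xi_\alpha$ be the first Chern class of the line bundle whose sections have weight $t_\alpha$. This bundle is generated by global sections, since at every point some product of coefficients of $\Phi_{\beta_1},\Xi_{\beta_1\beta_2},\dots,\Xi_{\beta_k\alpha}$ is nonzero. The equations (21) for the line $\alpha$ are $2k_\alpha+b_\alpha-a_\alpha$ sections of it. By (23), the total number of equations is $\dim\mathcal X$.

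By (22) and Section 3.4, the zeros with $D\ne0$ correspond bijectively to the solutions of (I) and (II). They form a countable open subset of the zero set, so they are isolated. Isolated zeros survive a small perturbation of the sections, and generic sections meet transversally. Their number is therefore at most
$$\int_{\mathcal X}\prod_\alpha\xi_\alpha^{2k_\alpha+b_\alpha-a_\alpha}.$$

By the projective bundle formula, integration over step $\alpha$ divides by $\xi_\alpha^{2k_\alpha+1}\prod_{\beta<\alpha}(\xi_\alpha-\xi_\beta)^{b_{\beta\alpha}}$ and takes the coefficient of $\xi_\alpha^{-1}$ at large $\xi_\alpha$. So the integral equals
$$\big[\xi_1^{a_1}\cdots\xi_r^{a_r}\big]\ \prod_{\beta<\alpha}(1-\xi_\beta/\xi_\alpha)^{-b_{\beta\alpha}}=K(a).\tag{24}$$
The last equality follows by expanding one geometric series for each vertex and comparing with (2).

Call $(q,z)$ *generic* if $q$ is not a root of unity, all classes are single lines, and the spectrum is simple. By Section 1.3, the other points lie in a countable union of hypersurfaces. At a generic point there are $K(a)$ distinct quantum curves, all satisfying (I) and (II). By the bound just proved, they exhaust the solutions. This proves the Theorem at generic points, and its part 2.

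### 4.3. Deformation

Now allow arbitrary $z$. For a class $\sigma$, consider the tuples $(U,E,E',(w_\alpha)_{\alpha\in\sigma})$ in which $U$ has an eigenbasis $f_\alpha$ with eigenvalues $w_\alpha\neq0$, and
$$E_j=\operatorname{span}\{f_\alpha:l_\alpha\le j\},\qquad E'_j=\operatorname{span}\{f_\alpha:d_\alpha\ge j\}.$$
Let $\mathcal Y_\sigma$ be the closure of this set among tuples with invertible $U$. It is irreducible of dimension $N_\sigma^2$. On all of $\mathcal Y_\sigma$ the flags are $U$-stable. The eigenvalues of $U$ on $E_j/E_{j-1}$ are the $w_\alpha$ with $l_\alpha=j$, and similarly for $E'$.

*Let $J$ satisfy* (I) *and* (II), *and suppose that $(U_\sigma,F,F',(w_\sigma,\dots,w_\sigma))\in\mathcal Y_\sigma$ for all $\sigma$. Then $J$ is a quantum curve in $\mathcal F_a$.*

Regard $q$ and the points of the $\mathcal Y_\sigma$ as additional unknowns in (21), and restrict to $D\ne0$. Let $\mathcal C$ be an irreducible component of the solution set through the datum of $J$. By (23) and Krull's theorem,
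$$\dim\mathcal C\ge1+r+\sum_\sigma N_\sigma^2 .$$
Project $\mathcal C$ to $(q,w_1,\dots,w_r)$. By (22), each point in the fibre through our datum gives a solution of (I) and (II). By Section 3.4, this fibre is covered by countably many orbits of $\prod GL(N_\sigma)$. Its dimension is thus at most $\sum N_\sigma^2$, so the projection is dominant.

Put $z_\alpha=q^{a_\alpha-2d_\alpha}/w_\alpha$ on $\mathcal C$. By dominance and Baire's theorem, our datum is a limit of points of $\mathcal C$ with generic $(q,z)$. These points are separated. By (22) and Section 3.3, they give solutions of (I) and (II) for their own parameters. These solutions are quantum curves by Section 4.2, and they tend to $J$ by (18). Continuity of the spectrum proves the claim.

### 4.4. Resonances

**Necessity of (III).** Let $J$ be a quantum curve. Keep $q$ fixed, and choose $z(s)\to z$ for which all classes are single lines. There are quantum curves $J(s)\to J$, and Section 2.2 supplies ordered products $\Pi(s)\to\Pi$. For $\alpha\in\sigma$ put $w_\alpha(s)=w_\sigma z_\alpha/z_\alpha(s)$.

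By Section 3.5, each $\alpha\in\sigma$ gives a solution with window $(l_\alpha,d_\alpha)$ over $\mathcal W/\mathcal W(X_\sigma-w_\alpha(s))$. The direct sum of these modules is
$$\mathcal W\Big/\mathcal W\prod_{\alpha\in\sigma}(X_\sigma-w_\alpha(s)).$$
In the basis $Y_\sigma^kX_\sigma^t$, $0\le t<N_\sigma$, it tends to the module used in (8).

The lowest part of $P_\sigma(s)$ is a monomial of fixed degree with nonzero limit. So (8) is the linear system $JP_\sigma^{-1}Q=0$ on a fixed finite dimensional space of $Q$'s, and its coefficients are continuous in $s$. The dimension of the kernel cannot drop in the limit. This gives (9).

**Sufficiency.** Any pairing $\varpi$ of the $l$'s with the $d$'s inside the classes defines parameters $(z,a)$ through (7). All of them have the same condition (I). Let $\operatorname{Spec}\varpi$ be the corresponding set of quantum curves. Let $J$ satisfy (I)–(III), and let $\varpi_J$ be the pairing given by its windows. There are three steps.

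*First, $J\in\operatorname{Spec}\varpi_J$.* The matrices preserving both $F$ and $F'$ form a linear space. It contains the matrices diagonal in an adapted basis, so those with distinct eigenvalues are dense in it. For such a matrix, both flags are spanned by eigenvectors, with the pairing $\varpi_J$. Hence Section 4.3 applies.

*Second, suppose a class of $\varpi$ has windows $(l_1,d_1),(l_2,d_2)$ with $l_1<l_2$ and $d_1<d_2$. If $\varpi'$ is obtained by exchanging $d_1$ and $d_2$, then $\operatorname{Spec}\varpi'\subset\operatorname{Spec}\varpi$.*

By continuity of the spectra, we may perturb the parameters of the other lines. So assume that these two lines form a class, with base $w$, and that all other classes are single lines. Take a curve in $\operatorname{Spec}\varpi'$. Its condition (III) gives $n(l_2,d_1)\ge1$. By (20), the one dimensional members of $F$ and $F'$ coincide. Choose a basis in which this line is $\mathbb Cf_1$ and $U$ acts by
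$$f_1\mapsto wf_1,\qquad f_2\mapsto wf_2+cf_1 .$$
Replace the second formula by $f_2\mapsto(w+s^2)f_2+(c+s)f_1$. The eigenvectors are now $f_1$ and $(c+s)f_1+s^2f_2$. Their lines are distinct for $s\neq0$, and both tend to $\mathbb Cf_1$. So the tuple lies in the variety $\mathcal Y$ of the pairing $\varpi$, and Section 4.3 applies.

*Third, $\varpi_J$ is reached from the given pairing $\varpi$ by such exchanges.* This is the usual criterion for the Bruhat order; we include the argument. Work in one class, and let $c(i,j)$ and $c_J(i,j)$ count the windows of $\varpi$ and $\varpi_J$ with $l\ge i$, $d\le j$. By (20), condition (III) says that $c\le c_J$.

Discard the common windows, and let $l_2$ be the largest remaining $l$. Let $(l_2,d_2)\in\varpi$ and $(l_2,d)\in\varpi_J$ have the least possible second entries. Then $c\le c_J$ forces $d<d_2$. Some window of $\varpi$ has second entry $d$. Among the windows of $\varpi$ with second entry in $[d,d_2)$, take $(l_1,d_1)$ with the largest $l_1$. Then $l_1<l_2$.

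Exchanging $d_1$ and $d_2$ raises $c$ by one exactly for $l_1<i\le l_2$ and $d_1\le j<d_2$. In this range
$$c(i,j)=c(i,d-1)\le c_J(i,d-1)<c_J(i,j).$$
So $c\le c_J$ still holds after the exchange, and repeating the step leads to $\varpi_J$.

The three steps give $J\in\operatorname{Spec}\varpi$. This proves the main assertion of the Theorem.

For part 3, take any right divisor and its datum from Section 3.4. If at least two directions occur, choose a lattice with one line for each window, and define $(z,a)$ by (7). Formula (19) gives $\sum a_\alpha=0$. Conditions (I)–(III) hold by Sections 3.3 and 3.5. The proof is complete.

## 5. Examples

### 5.1. Two directions

Suppose there are two directions, and each line of the first is alone in its class. Given (I), condition (II) is then equivalent to the existence of a nonzero Laurent polynomial solution of $JQ_\alpha=0$ for each of these lines.

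One implication is Section 3.5, since here $P_\alpha=1$. Conversely, the $Q_\alpha$ map $M=\mathcal W/\mathcal WJ$ onto the direct sum of the nonisomorphic simple modules $\mathcal W/\mathcal W(X_1-w_\alpha)$. Both sides have rank $b_r$ over $\mathbb C[X_r^{\pm1}]$, so the kernel is torsion. A polynomial in $X_1$ sends $\phi$ into this kernel, and a polynomial in $X_r$ kills the result.

For the square lattice take $X=\mathbf u$, $Y=\mathbf v$ and $w=z_\alpha^{-1}q^{-a_\alpha}$. The equation becomes
$$\sum_{n,m}(-q)^{nm}(-w)^n(-v)^m\,t_{n,m}\,Q_\alpha(q^{2n}v)=0,\qquad\deg Q_\alpha=a_\alpha .$$
This is the $sl_N$ equation of [2].

The Bose gas of [7] has two lines, $\gamma_1=(N,-1)$ and $\gamma_2=(-1,N')$ with $NN'>1$, and $\lambda=\mu=1$. For $p$ bosons take $Y=\mathbf u$ and $w=q^{-p}$. The equation is
$$\sum_{n,m}(-1)^{nm+n+m}\,q^{m(p-n-Nm)}\,t_{n,m}\,u^{n+Nm}\,Q(q^{-2m}u)=0.\tag{25}$$
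The four corner coefficients are fixed by (I). For every $p$ and every $q$ that is not a root of unity, the remaining $t_{n,m}$ form a joint eigenvalue exactly when (25) has a nonzero polynomial solution. Its degree is then $p$.

### 5.2. Four directions

Take $\gamma=(1,0),(1,1),(-1,1),(-2,1)$ and $a=(0,p,-p,0)$. Then $b_{23}=2$ and $K(a)=p+1$. Let $J'$ satisfy (I) for the two middle lines alone. It has one free interior coefficient. For every value of this coefficient,
$$J=(1-z_4X_4)\,J'\,(1-z_1X_1)$$
satisfies (I). Also, $Q=1$ solves the equation $JQ=0$ of the first line and the transposed equation $QJ=0$ of the last line.

These two equations are the direct analogues of the dual pair in [2]. Here they admit a continuum of solutions, although there are at most $p+1$ eigenvalues. On a general lattice, the information in (6) about the intermediate directions is therefore indispensable.

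### 5.3. A resonance

Take the $2\times2$ square lattice. Give the vertical lines generic parameters $z_3,z_4$ and charges $-1,-1$. The only coefficient not fixed by (I) is $t_{1,1}$.

For $(z_1,z_2)=(q,q^{-1})$ and $(a_1,a_2)=(1,1)$, the windows with $w=q^{-2}$ are $(0,1)$ and $(1,2)$. The sector has dimension two. Put $\kappa=(q-q^{-1})^2$. By (1), the matrix $-\mathbf t_{1,1}-2(z_3+z_4)$ has diagonal entries $\kappa z_3$ and $\kappa z_4$, and the product of its other two entries is $\kappa^2z_3z_4$. Hence
$$-t_{1,1}=2(z_3+z_4)\qquad\text{or}\qquad -t_{1,1}=(q^2+q^{-2})(z_3+z_4).$$

The exchanged windows $(0,2)$ and $(1,1)$ correspond to $z_1=z_2=1$ and $(a_1,a_2)=(2,0)$. Conditions (I) and (II) are unchanged, but this sector has dimension one. The inequality $n(1,1)\ge1$ requires $t_{0,1}+qt_{1,1}+q^2t_{2,1}=0$, where $t_{0,1}=q^2t_{2,1}=q(z_3+z_4)$. It selects the first value. So (III) cannot be omitted in general.

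## 6. Conclusion

The spectral problem of the $q$-oscillator model is equivalent to a factorization problem in $\mathcal W$. This formulation is covariant under $SL_2(\mathbb Z)$ and does not present the lattice as a chain. It shows in particular that the spectrum depends only on $q$, the directions, the products $z_\alpha$ and the charges. The positions of the lines do not matter.

We have described eigenvalues only, not eigenvectors or Jordan blocks. The conjectures of [7, 8] are formulated in other variables, and we have not derived them. Roots of unity are excluded because the decomposition in Section 3.4 and the derivation of (19) fail there. The thermodynamic limit raised in [2] is also not treated. For the Bose gas, (25) gives a single scalar equation from which to study it.
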